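\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}

\title[A covering argument for the rate functional on the 1D torus]
{A short proof of the representation formula for the Freidlin--Wentzell
functional on the one dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faggionato and Gabrielli proved that, on the 1D torus, the Freidlin--Wentzell
minimization over rooted trees has the explicit value $S(x)-\max_{[x,x+1]}S$
up to a constant, $S$ being the non periodic potential of the drift. They also
described the flat regions of this function. We give a short proof of their
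theorem under the same hypotheses. The main step is a covering argument, which
bounds from below the cost of an arbitrary tree without modifying it and which
works at all points of the torus in the same way. Their description of the
minimizers and their result on viscosity solutions then follow in a few lines.

\medskip

\noindent {\sl Key words}: Freidlin--Wentzell theory, rooted trees, invariant
measure, large deviations, viscosity solution.

\medskip

\noindent {\sl AMS subject classification}: 60F10, 60J60, 49L25.
\end{abstract}

\maketitle

\section{Introduction}

We consider the invariant measure of a diffusion on the torus $\bbT=\bbR/\bbZ$
when the noise is small. Its large deviation (LD) rate functional has two
descriptions. The general theory of Freidlin and Wentzell \cite{FW} gives a
function $W$, defined by minimizing over all rooted trees on the set of
attractors. The explicit invariant density gives a function $\Phi$, defined by
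maximizing the potential over one period. The main theorem of Faggionato and
Gabrielli \cite{FG} describes the shape of $\Phi$ and states that $W-\Phi$ is
constant.

For a Lipschitz drift, this last fact can be deduced from the LD theorem of
\cite{FW}, which then carries all the difficulty. The proof in \cite{FG} is
direct and covers continuous drifts. It first reduces every tree to a nearest
neighbor tree, by iterating two kinds of rewiring. It then computes $W$ on the
attractors, proves a lower bound at the other points, and matches this bound in
four separate cases. We know of no other direct proof in this generality. Among
later works, Gao and Liu \cite{GL} study $W$ by weak KAM theory, for smooth
potentials with finitely many critical points; they too first determine the
values on the attractors and then extend them. Landim and Seo \cite{LS} start
from $\Phi$ to obtain sharp asymptotics. Continuous trees on metric graphs are
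studied in \cite{ACG}, and the analogue of $\Phi$ for a nearest neighbor chain
on a ring is discussed in \cite[Section 7.2]{AGP}.

Our proof rests on the following observation. Cut the torus at the point $x$
where $W$ is evaluated, so that it becomes an interval. Whatever the tree, the
route from an attractor to $x$ must reach one of the two ends. Hence leftward
moves cover an initial segment of the interval, rightward moves cover a final
segment, and no attractor lies between these segments. This already gives the
sharp lower bound on $W(x)$. There is no need to simplify the tree, or to know
$W$ on the attractors beforehand.

The other ingredients have earlier sources. The expression of $\Phi$ as a
minimum over cuts of the torus is \cite[Remark 1]{FG}; it is read in terms of
continuous trees in \cite{ACG,AGP}. The trees that give our upper bound are
those of \cite{FG}. Prolonging an arc for free along the drift is in the spirit
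of the removal of unstable compact sets in \cite[Section 6.4]{FW}. All that we
use is proved below.

\section{Model and results}

Functions on $\bbT$ are identified with $1$--periodic functions on $\bbR$.
Throughout, $F:\bbT\to\bbR$ is continuous, $F_\pm=\max\{\pm F,0\}$, and
\begin{equation}\label{defs}
S(x)=\int_0^xF(s)\,ds\,,\qquad M(x)=\max_{y\in[x,x+1]}S(y)\,,\qquad
\Phi(x)=S(x)-M(x)\,.
\end{equation}
Note that $S(x+1)=S(x)+S(1)$ for all $x\in\bbR$.

\subsection{The model}
This subsection serves only as motivation. If $b=-F/2$ is Lipschitz, the
diffusion $dX_t=b(X_t)dt+\varepsilon\,dw_t$ on $\bbT$ has an invariant density
proportional to $\int_x^{x+1}e^{(S(y)-S(x))/\varepsilon^2}dy$. By Laplace's
method, its LD rate functional as $\varepsilon\downarrow0$ is $\Phi-\min\Phi$
\cite[Proposition 2.1]{FG}. When $\{b=0\}$ has finitely many components,
\cite[Chapter 6, Theorem 4.3]{FW} expresses the rate functional as $W-\min W$,
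where $W$ is the function recalled in Section \ref{secW}.

\subsection{Structure of the LD functional}
The main result is \cite[Theorem 2.3]{FG}.

\begin{Th}\label{main}
Let $F:\bbT\to\bbR$ be continuous. Set $c=\min\{0,-S(1)\}$ and
$U=\{x\in\bbR:\Phi(x)\neq c\}$, so that $\Phi=c$ on $\bbR\setminus U$.
\begin{itemize}
\item[(i)] $\Phi$ is Lipschitz and $1$--periodic. We have $\Phi\equiv c$ if and
only if $S$ is monotone. The set $U$ is open, and $\Phi-S$ is constant on each
of its connected components. When $S(1)=0$, the function $S$ is periodic and
$\Phi-S$ is constant on $\bbR$. When $S(1)\neq0$, the set $\bbR\setminus U$ has
nonempty interior and
\begin{equation}\label{top}
\max_{[0,\infty)}\Phi=\max_{[0,1]}\Phi=c\,.
\end{equation}
\item[(ii)] If $\{x\in\bbT:F(x)=0\}$ has finitely many connected components,
then
\[
\Phi-\min\Phi=W-\min W\,.
\]
\end{itemize}
\end{Th}

\subsection{Hamilton--Jacobi equations}
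We write $p\in D^+\Phi(x)$ if $\Phi(y)\le\Phi(x)+p(y-x)+o(|y-x|)$ as $y\to x$,
and we define $D^-\Phi(x)$ by the reverse inequality. The next statement is
\cite[Theorem 2.4]{FG}.

\begin{Th}\label{HJ}
Let $F:\bbT\to\bbR$ be continuous. Let $H:\bbT\times\bbR\to\bbR$ be convex in
the second variable, with $H(x,0)=H(x,F(x))=0$ for every $x$. Then $\Phi$
solves $H(x,\nabla\Phi)=0$ in the viscosity sense. That is, for every $x$ we
have $H(x,\cdot)\le0$ on $D^+\Phi(x)$ and $H(x,\cdot)\ge0$ on $D^-\Phi(x)$.
\end{Th}

\subsection{Outline of the paper}
Section \ref{secW} defines $W$, and Section \ref{secMin} states which choices
are optimal in this definition. Parts (ii) and (i) of Theorem \ref{main} are
proved, independently of each other, in Sections \ref{secii} and \ref{seci}.
Section \ref{secHJ} contains the proof of Theorem \ref{HJ}.

\section{Definition of the function $W$}\label{secW}

In Sections \ref{secW}--\ref{secii} we assume that $\{F=0\}\subset\bbT$ has
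finitely many components.

An \emph{arc} is a segment $[u,v]\subset\bbR$, taken modulo integer
translations and travelled either rightward or leftward. Its \emph{cost} is
$\int_u^vF_+$ in the first case and $\int_u^vF_-$ in the second. For
$x,y\in\bbT$, let $V_+(x,y)$ and $V_-(x,y)$ be the costs of the shortest
rightward and leftward arcs from $x$ to $y$. Extra turns cannot lower the cost,
so
\[
V(x,y)=\min\{V_+(x,y),V_-(x,y)\}
\]
is the least cost of an arc from $x$ to $y$.

A component of $\{F=0\}$ is \emph{stable} if $F<0$ immediately to its left and
$F>0$ immediately to its right. Let $K_1,\dots,K_\ell\subset\bbT$ be the stable
components in cyclic order, with indices read modulo $\ell$. Choose one point
in each, and call \emph{wells} all the lifts of these points to $\bbR$. The
arguments below apply to any such choice. If $\ell\ge1$, we list the wells as
an increasing sequence $(k_n)_{n\in\bbZ}$, where $k_n$ projects into $K_n$ and
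$k_{n+\ell}=k_n+1$.

Let $G\{i\}$ be the set of trees on $\{1,\dots,\ell\}$ oriented towards the
root $i$. In such a tree no arrow leaves $i$, exactly one arrow leaves each
other vertex, and following the arrows always leads to $i$.

\begin{Def}[\cite{FW}, in the form of {\cite[Section 3]{FG}}]\label{defW}
If $\ell=0$, then $W\equiv0$. If $\ell\ge1$, then
\begin{align}
W(K_i)&=\min_{g\in G\{i\}}\sum_{(m\to n)\in g}V(k_m,k_n)\,,\label{tree}\\
W(x)&=\min_{1\le i\le\ell}\bigl[W(K_i)+V(k_i,x)\bigr]\,.\label{root}
\end{align}
\end{Def}

It is convenient to take all these minima at once. A \emph{network} for $x$
consists of a root $i$, a tree $g\in G\{i\}$, an arc from $k_m$ to $k_n$ for
each arrow $m\to n$ of $g$, and a \emph{last arc} from $k_i$ to $x$ (all points
being taken modulo $1$). Its cost is the sum of the costs of its arcs. For
$\ell\ge1$, Definition \ref{defW} says exactly that $W(x)$ is the least cost of
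a network for $x$.

\section{Minimizers in the definition of $W$}\label{secMin}

The following result is \cite[Theorem 4.1]{FG}. It is not needed for Theorem
\ref{main}, but can be read off from its proof.

\begin{Th}\label{minim}
(i) Let $\ell\ge2$ and $i\le j<i+\ell$. Suppose that $S$ takes the value
$M(k_i)$ in $[k_j,k_{j+1}]$. Then the tree formed by the paths
$j\to j-1\to\dots\to i$ and $j+1\to j+2\to\dots\to i+\ell$ is a minimizer in
\eqref{tree}. Moreover, $V=V_-$ on the arrows of the first path and $V=V_+$ on
those of the second.

(ii) Let $\ell\ge1$ and $k_i<x<k_{i+1}$, and let $a$ be a maximum point of $S$
on $[k_i,k_{i+1}]$. Consider the statements
\begin{align}
W(x)&=W(K_i)+V(k_i,x)\,, & V(k_i,x)&=V_+(k_i,x)\,,\label{fromleft}\\
W(x)&=W(K_{i+1})+V(k_{i+1},x)\,, & V(k_{i+1},x)&=V_-(k_{i+1},x)\,.
\label{fromright}
\end{align}
If $x\le a$, then $M(k_i)\le M(x)$; equality implies \eqref{fromleft} and
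strict inequality implies \eqref{fromright}. If $x\ge a$, then
$M(k_{i+1})\le M(x)$; equality implies \eqref{fromright} and strict inequality
implies \eqref{fromleft}.
\end{Th}

\section{Proof of Theorem \ref{main} (ii) and Theorem \ref{minim}}\label{secii}

Fix $x\in\bbR$. For $y\in[x,x+1]$ set
\begin{equation}\label{cut}
C(y)=\int_x^yF_-+\int_y^{x+1}F_+=S(x)-S(y)+\int_0^1F_+\,.
\end{equation}
Then $\min C=\Phi(x)+\int_0^1F_+$, so Theorem \ref{main} (ii) is a consequence
of the next identity.

\begin{Pro}\label{key}
$W(x)=\min_{y\in[x,x+1]}C(y)$.
\end{Pro}

We need one property of the wells: away from them, $S$ first rises and then
falls.

\begin{Le}\label{hump}
If a bounded interval $(p,q)$ contains no well, there is $a\in[p,q]$ such that
$F_-=0$ on $(p,a)$ and $F_+=0$ on $(a,q)$.
\end{Le}

\begin{proof}
Suppose that $p<u<v<q$ and $F(u)<0<F(v)$. The zeros of $F$ in $(u,v)$ form
finitely many components, so $F$ passes from negative to positive across one of
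them. That component is stable and contains a well, a contradiction. Hence we
can take $a=\inf\{u\in(p,q):F(u)<0\}$, or $a=q$ if this set is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\ell=0$, Lemma \ref{hump} applied to $(0,2)$ shows that the periodic
function $F$ does not take both signs. Thus $\min C=0=W(x)$. Let now
$\ell\ge1$.

\smallskip

\noindent$\bullet$ \emph{Lower bound.} Take any network for $x$. Let $L$ and
$R$ be the periodic subsets of $\bbR$ covered by its leftward and by its
rightward arcs, respectively. Starting from a well $k\in(x,x+1)$, follow the
arcs of the network to the end, and lift this path to $\bbR$. The lifted path
ends in $x+\bbZ$, so it crosses either all of $(x,k)$ leftward or all of
$(k,x+1)$ rightward. Therefore
\begin{equation}\label{cover}
(x,k)\subset L\qquad\text{or}\qquad(k,x+1)\subset R\,.
\end{equation}
Let $p$ be the largest well in $(x,x+1)$ with $(x,p)\subset L$, or $p=x$ if
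there is none. Let $q$ be the smallest well in $(p,x+1)$, or $q=x+1$ if there
is none. Then $(x,p)\subset L$ and, by \eqref{cover}, $(q,x+1)\subset R$. Since
$(p,q)$ contains no well, Lemma \ref{hump} provides $a\in[p,q]$ for which
\[
\text{cost of the network}\ \ge\ \int_x^pF_-+\int_q^{x+1}F_+\ =\ C(a)\,.
\]

\smallskip

\noindent$\bullet$ \emph{Upper bound.} Shift the labels so that $k_0\le x<k_1$.
Given $y\in[x,x+1]$, choose $j\in\{0,\dots,\ell\}$ with $k_j\le y\le k_{j+1}$.
Consider the two chains of arcs
\[
x\leftarrow k_1\leftarrow\dots\leftarrow k_j\,,\qquad\qquad
k_{j+1}\to\dots\to k_\ell\to x+1\,.
\]
The first runs leftward inside $[x,y]$ and the second runs rightward inside
$[y,x+1]$, so their total cost is at most $C(y)$. If $j=0$ or $j=\ell$, one
chain is absent and the other is a network. Otherwise we attach one chain to
the other at no cost, using a point $a$ given by Lemma \ref{hump} for
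$(k_0,k_1)$:
\begin{itemize}
\item[--] if $x\le a$, then $F_-=0$ on $(k_0,x)$, and we prolong the arc
$x\leftarrow k_1$ to $k_0=k_\ell-1$, obtaining a network with root $\ell$;
\item[--] if $x\ge a$, then $F_+=0$ on $(x,k_1)$, and we prolong the arc
$k_\ell\to x+1$ to $k_1+1$, obtaining a network with root $1$.
\end{itemize}
Hence $W(x)\le C(y)$.
\end{proof}

This completes the proof of Theorem \ref{main} (ii).

\begin{proof}[Proof of Theorem \ref{minim}]
We may take $i=0$. Run the construction of the upper bound with a point
$y\in[x,x+1]$ such that $S(y)=M(x)$. By \eqref{cut} and Proposition \ref{key},
the resulting network has least cost. So its root is a minimizer in
\eqref{root}, its tree is a minimizer in \eqref{tree}, and each of its arcs
realizes $V$. Taking $x=k_0$ and $y\in[k_j,k_{j+1}]$ gives (i).

For (ii), note that $S$ rises and then falls on $[k_0,k_1]$, so any maximum
point $a$ satisfies the conclusion of Lemma \ref{hump}. If $x\le a$, then $S$
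is nondecreasing on $[k_0,x]$, whence $M(k_0)=\max_{[x,k_\ell]}S\le M(x)$. In
case of equality we can take $j<\ell$, and the last arc is $k_\ell\to x+1$.
Otherwise $j=\ell$, and the last arc is $x\leftarrow k_1$. If $x\ge a$, then
$S$ is nonincreasing on $[x+1,k_1+1]$, whence
$M(k_1)=\max_{[k_1,x+1]}S\le M(x)$. In case of equality we can take $j>0$, and
the last arc is $x\leftarrow k_1$. Otherwise $j=0$, and the last arc is
$k_\ell\to x+1$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{seci}

From now on $F$ is any continuous function on $\bbT$. Write $\sigma=S(1)$.

The functions $x\mapsto S(x)-S(x+t)$, $0\le t\le1$, are $1$--periodic and
Lipschitz with constant $2\max|F|$. The same is then true of their minimum
$\Phi$. If $\sigma=0$, then $S$ is periodic and $M=S-\Phi$ is constant.

Since $c=S(x)-\max\{S(x),S(x+1)\}$, we have $\Phi\le c$ and
\[
U=\{x:\ S(x)<M(x)\ \text{and}\ S(x+1)<M(x)\}\,.
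\]
So $U$ is open, and it is empty when $S$ is monotone. Conversely, let $U$ be
empty. If $\sigma\le0$, then $M=S$ and $S$ is nonincreasing. If $\sigma\ge0$,
then $M=S(\cdot+1)$ and $S$ is nondecreasing.

Let $x\in U$. Then $S<M(x)$ near both ends of the window $[x,x+1]$, so a small
shift of the window does not change the maximum. Thus $M=S-\Phi$ is locally
constant on $U$, hence constant on each component of $U$.

Finally, let $\sigma\ne0$. As in the proof of the mean value theorem, take a
maximum point $z$ of the periodic function $S(x)-\sigma x$. Then
\[
F(z)=\sigma\,,\qquad S(y)\le S(z)+\sigma(y-z)\quad\forall y\in\bbR\,.
\]
Choose $\delta>0$ such that $F$ has the sign of $\sigma$ on
$[z-\delta,z+\delta]$. If $\sigma<0$, then $S$ decreases on $[z-\delta,z]$ and
$S\le S(z)$ on $[z,\infty)$, so $M(x)=S(x)$ whenever $x\in[z-\delta,z]$. If
$\sigma>0$, then $S\le S(z)$ on $(-\infty,z]$ and $S$ increases on
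$[z,z+\delta]$, so $M(x)=S(x+1)$ whenever $x+1\in[z,z+\delta]$. In both cases
$\bbR\setminus U$ contains an interval of length $\delta$. Since $\Phi$ is
periodic and $\Phi\le c$, this also gives \eqref{top}. \qed

\begin{Rem}
In the arXiv version of \cite{FG}, the existence of a flat interval is derived
from the countability of $\partial U$. For general $F$ this countability can
fail. Indeed, let $Z\subset[0,1/2]$ be a Cantor set containing $0$ and $1/2$.
Choose $F$ so that $S$ vanishes on $Z$, is negative on $[0,1/2]\setminus Z$ and
strictly decreases on $[1/2,1]$. Then $U\cap[0,1/2]=[0,1/2]\setminus Z$, so
$Z\subset\partial U$. The proofs given here use no information on $\partial U$.
\end{Rem}

\section{Proof of Theorem \ref{HJ}}\label{secHJ}

Let $p\in D^-\Phi(x)$. If $x\in U$, then $\Phi-S$ is constant near $x$, so
$p=F(x)$. If $x\notin U$, then $x$ is a maximum point of $\Phi$, so $p=0$.
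Either way $H(x,p)=0$.

For $D^+\Phi$ we bound the increments of $\Phi$ by the costs of arcs, as is
customary in weak KAM theory. Let $u<v<u+1$. For every $t\in[u,v]$,
\[
S(t)\le S(v)+\int_u^vF_-\,,\qquad S(t+1)\le S(u+1)+\int_u^vF_+\,.
\]
The windows $[u,u+1]$ and $[v,v+1]$ share the segment $[v,u+1]$, so these
bounds give $-\int_u^vF_-\le M(v)-M(u)\le\int_u^vF_+$. Subtracting from
$S(v)-S(u)=\int_u^v(F_+-F_-)$, we get
\[
-\int_u^vF_-\le\Phi(v)-\Phi(u)\le\int_u^vF_+\,.
\]
Now let $p\in D^+\Phi(x)$. Taking $u=x$ and $v\downarrow x$ gives
$p\ge-F_-(x)$. Taking $v=x$ and $u\uparrow x$ gives $p\le F_+(x)$. Thus $p$
lies between $0$ and $F(x)$, and $H(x,p)\le0$ by convexity. \qed

\end{document}
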